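\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\ZZ{{\mathbb Z}}\def\QQ{{\mathbb Q}}\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}\def\PP{{\mathbb P}}\def\FF{{\mathbb F}}
\def\KK{{\mathbb K}}\def\EE{{\mathbb E}}
\def\cP{{\mathcal P}}\def\cQ{{\mathcal Q}}\def\cN{{\mathcal N}}
\def\cS{{\mathcal S}}\def\cG{{\mathcal G}}\def\cR{{\mathcal R}}
\def\cZ{{\mathcal Z}}\def\eps{\varepsilon}\def\dd{\,{\mathrm d}}
\def\den{\operatorname{den}}

\begin{document}

\title{Counting hyperelliptic curves with prescribed two-torsion by discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An asymptotic formula is established for the number of hyperelliptic curves over $\QQ$ of bounded discriminant, in every genus and for every prescribed Galois action on the Weierstrass points.
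\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}
By a hyperelliptic curve of genus $g\ge2$ over $\QQ$ we mean a curve $y^2=F(x,z)$, where $F$ is an integral binary form of degree $n=2g+2$ with discriminant $D(F)\neq0$. We call the least value of $|D(F)|$ among all such equations the \emph{discriminant} of the curve. It differs from the minimal discriminant by a bounded power of $2$. The Weierstrass points form the spectrum of an \'etale $\QQ$-algebra of degree $n$, the \emph{Weierstrass algebra}, and this determines the $2$-torsion of the Jacobian as a Galois module.

\begin{thm}\label{curves}
Let $g\ge2$, and let $E$ be a product of $r$ number fields whose degrees add up to $2g+2$. Then there is a number $c>0$ such that the number of isomorphism classes of hyperelliptic curves over $\QQ$ with Weierstrass algebra $E$ and discriminant at most $X$ is
$$(c+o(1))\,X^{1/(2g+1)}(\log X)^{r-1}.$$
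\end{thm}

The constant is given in \eqref{const}. In particular, the number of curves whose Jacobian has all its $2$-torsion rational is asymptotic to $cX^{1/(2g+1)}(\log X)^{2g+1}$.

We deduce Theorem \ref{curves} from a result on binary forms of any degree. Let $E=K_1\times\dots\times K_r$ have degree $n\ge3$, and put $G={\rm PGL}_2$. An element $\theta\in\PP^1(E)$ has $n$ images $\theta_1,\dots,\theta_n\in\PP^1(\CC)$. We consider only those $\theta$ for which these are distinct. They are then the roots of a primitive integral binary form $F_\theta$, unique up to sign, and we write $D(\theta)=D(F_\theta)$. The $G(\ZZ)$-orbits of such $\theta$ will be called \emph{classes}.

Let $\Omega\subset\PP^1(E\otimes\RR)$ be the set of points with $n$ distinct coordinates. It carries the $G(\RR)$-invariant measure
$$\dd\nu=\Delta(z)^{-2}\dd z,\qquad \Delta(z)=\prod_{i<j}|z_i-z_j|^{1/(n-1)},$$
where $\dd z$ is Lebesgue measure, doubled at each complex place. For a number field $K$ with discriminant $d_K$ put
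$$\kappa_K=\frac{{\rm res}_{s=1}\,\zeta_K(s)}{\zeta_K(2)\,|d_K|^{1/2}}.$$

\begin{thm}\label{forms}
Let $N_E(X)$ be the number of classes with $|D(\theta)|\le X$, and suppose that exactly $\varrho$ of the fields $K_a$ are equal to $\QQ$. Then $\nu(G(\ZZ)\backslash\Omega)$ is finite, and $N_E(X)\sim\Theta_E X^{1/(n-1)}(\log X)^{r-1}$, where
$$\Theta_E=\Big(1+\frac{\varrho}{n-2}\Big)\frac{\nu(G(\ZZ)\backslash\Omega)}{2\,(r-1)!\,(2n-2)^{r-1}}\prod_{a=1}^r\kappa_{K_a}.$$
\end{thm}

The finiteness of $N_E(X)$ is due to Birch and Merriman \cite{BM}, and was made effective by Evertse and Gy\H ory \cite{EG}. For $n=3$ one is counting orders in a cubic algebra, and their zeta function is known \cite{DW}. For larger $n$, B\'erczes, Evertse and Gy\H ory \cite{BEG} bounded the number of classes of a given discriminant when one of the $K_a$ has degree at least three. Summation over the discriminant leads to an exponent larger than $1/2$. Evertse \cite{Ev} proved that a form with given splitting field is equivalent to one of height $O(|D|^{21/(n-1)})$, which implies $N_E(X)\ll X^{42/(n-1)+\eps}$. Bhargava and Yang \cite{BY} obtained an asymptotic formula for all forms of degree $n$, but ordered by Julia's invariant, which does not become small when roots coalesce. For recent work on the ordering by discriminant in genus one, see \cite{CK}.

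\subsection{The methods}
The region $|D(\theta)|\le X$ has long spikes along which some roots are very close. We measure the depth of a spike by $\Lambda(\theta)$, the maximum of $\log_2|\lambda|$ over all cross ratios $\lambda$ of four of the $\theta_i$. When $n=3$ we put $\Lambda=0$. For bounded $\Lambda$ one faces an ordinary lattice point problem, and so everything depends on the following estimate.

\begin{prop}\label{spikes}
There is a number $\delta>0$ such that for $R\ge0$ and $X\ge2$, the number of classes with $|D(\theta)|\le X$ and $\Lambda(\theta)\ge R$ is $O(2^{-\delta R}X^{1/(n-1)}(\log X)^{r-1})$.
\end{prop}

This division into an asymptotic formula away from the spikes and a sharp upper bound within them is common in counting problems on torsors, see for instance \cite{BBS}. Here the spikes are so narrow that a typical dyadic box in them has volume much smaller than $1$. We therefore rely on gap principles.

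The first of these is a packing argument, combined with Bhargava's device \cite{Bh} of averaging over $G(\RR)$. It allows us to remove one irreducible factor of $F_\theta$ at a time, and it suffices in the shallow spikes. In the deep spikes of an irreducible form we compare two solutions by means of determinants and auxiliary primes, in the manner of Heath-Brown \cite{HB} and Salberger \cite{Sa}. For a reducible form we show that if no factor can be removed, then the resultants between the factors are small, and we count these instead. One remaining case is treated by an argument that goes back to Thunder's work \cite{Th} on decomposable forms. As in \cite{Ev}, we also apply Roth's theorem to cross ratios, and so our error terms are ineffective.

\medskip

{\em Notation}. We write $\lg$ for the logarithm to base $2$. Statements involving $\eps$ hold for every $\eps>0$, while $\delta$ is some small positive number that may change from one occurrence to the next. Implicit constants may depend on $E$ and $\eps$. From now on $g$ is an element of $G(\RR)$, represented by a matrix of determinant $\pm1$.

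The set $I=\{1,\dots,n\}$ labels the homomorphisms $E\to\CC$. Their images generate a field $\KK$ whose Galois group $\cG$ acts on $I$, with orbits $I_a$ of size $n_a=[K_a:\QQ]$. The mean over $\sigma\in\cG$ is $\EE_\sigma$. The component of $\theta$ in $\PP^1(K_a)$ is $\theta^{(a)}$. Finally, we put
$$\tau(\theta)=\frac{\lg|D(\theta)|}{n-1}.$$

\section{Auxiliary tools}

\subsection{Heights and clusters}
Write $\theta^{(a)}=(\alpha:\beta)$. For $i\in I_a$ let $v_i\in\CC^2$ be the $i$-th conjugate of $(\alpha,\beta)$, divided by the $n_a$-th root of the norm of the ideal $(\alpha,\beta)$. Put $[i,j]=\det(v_i,v_j)$. By Gauss's lemma, $|D(\theta)|=\prod_{i<j}|[i,j]|^2$.

We shall often use the following \emph{integrality principle}. Let $\Phi$ be an integral polynomial in the vectors $v_i$ of one or several points $\theta$, homogeneous in each vector. If $\cG$, acting on the indices, changes $\Phi$ at most by a sign, then the value of $\Phi^2$ is a rational integer. Indeed, it is rational by Galois theory, and it is integral because the norm of an ideal generates the product of its conjugates. For example,
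\begin{equation}\label{tij}
t_{ij}:=\EE_\sigma\lg|[\sigma i,\sigma j]|\ge0,\qquad \tau(\theta)=\frac2{n-1}\sum_{i<j}t_{ij}.
\end{equation}

Let $H_g(\theta^{(a)})=\prod_{i\in I_a}\|gv_i\|$, with the euclidean norm, and let $d$ be the chordal distance, so that $d(g\theta_i,g\theta_j)=|[i,j]|/(\|gv_i\|\,\|gv_j\|)$.

A \emph{pattern} $\cP$ is a finite multiset of subsets of $I$, called \emph{clusters}. We require that each cluster has at least two elements, that any two are nested or disjoint, and that $\cP$ is stable under complex conjugation. Sums over clusters and the cardinality $|\cP|$ take multiplicities into account. Let $s_{ij}$ be the number of clusters that contain both $i$ and $j$.

A \emph{type} consists of a pattern and integers $L_1,\dots,L_r$. The pair $(g,\theta)$ has this type if
\begin{equation}\label{type}
H_g(\theta^{(a)})\asymp2^{L_a},\qquad d(g\theta_i,g\theta_j)\asymp2^{-s_{ij}}
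\end{equation}
for all $a$ and all $i\ne j$. In this case we also say that $\theta$ and its class have this type. The constants in \eqref{type} are arbitrary but fixed, and later constants may depend on them. We attach to a type the number $\cN$ of its classes, as well as
$$L=\sum_aL_a,\qquad \ell_i=\frac{L_a}{n_a}\quad(i\in I_a),\qquad \tau=2L-\sum_{C\in\cP}\frac{|C|(|C|-1)}{n-1}.$$
If $\theta$ has this type, then
\begin{equation}\label{tl}
\tau(\theta)=\tau+O(1),\qquad t_{ij}=\ell_i+\ell_j-\EE_\sigma s_{\sigma i,\sigma j}+O(1).
\end{equation}
In particular $\ell_i+\ell_j\ge-O(1)$ for $i\neq j$. Since $n\ge3$, it follows that $L_a\ll|L|+1$.

A type is \emph{admissible} if all clusters have at most $n-2$ elements, and \emph{balanced} if they have at most $n/2$. When a factor $K_a$ is singled out, we write
$$n'=n-n_a,\qquad L'=L-L_a,$$
and for a cluster $C$ we write
$$m=|C|,\qquad c=|C\cap I_a|,\qquad m'=m-c.$$
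The cluster is \emph{pure} if $m'=0$. If $n'\ge2$, the type is \emph{adapted to $a$} if each cluster satisfies either $2m'<n'$, or else $2m'=n'$ and $2c\le n_a$. Balanced types and adapted types are admissible.

\begin{lem}\label{exist}
Every $\theta$ has a balanced type, and a type adapted to any given $a$ with $n'\ge2$.
\end{lem}

\begin{proof}
In the first case give each $i$ the weight $w_i=1$. In the second, change the weights on $I_a$ to $1/n$. It suffices to find a type in which no cluster carries more than half of the total weight.

No single index does so, and hence $(w_i)$ is a non-negative combination of indicator functions of pairs. As $\|gv_i\|\,\|gv_j\|\ge|[i,j]|$, the function $\prod\|gv_i\|^{w_i}$ has a positive infimum. Choose $g$ that attains it within a factor $2$. For each integer $s\ge s_0$ join $i$ to $j$ when $d(g\theta_i,g\theta_j)\le2^{-s}$, and let $\cP$ consist of the components with at least two vertices of all these graphs. Then \eqref{type} holds with suitable $L_a$.

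A cluster with more than half of the weight meets its conjugate. Its points therefore lie within $O(2^{-s_0})$ of a real point, which after a rotation is $\infty$. If $s_0$ is large in terms of $t>1$, then ${\rm diag}(t^{-1},t)$ multiplies $\|gv_i\|$ by at most $2/t$ inside the cluster, and by at most $t$ outside. For large $t$ this contradicts the choice of $g$.
\end{proof}

\begin{lem}\label{compare}
For any admissible type of $\theta$ one has $|\cP|+1\asymp\Lambda(\theta)+1$. The numbers $L_a$ in two admissible types of $\theta$ differ by $O(\Lambda(\theta)+1)$.
\end{lem}

\begin{proof}
Clearly $\Lambda\ll|\cP|+1$. Given a cluster $C$, choose $i,j$ inside and $k,l$ outside it. Then $s_{ij}+s_{kl}-s_{ik}-s_{jl}$ is at least the multiplicity of $C$, and at most $\Lambda+O(1)$. The second claim follows from \eqref{tl}, because the sums $\ell_i+\ell_j$ determine the $\ell_i$.
\end{proof}

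We record a simple device. Order the indices in any way, and for each $i$ other than the first let $i^*$ be an earlier index for which $s_{ii^*}$ is maximal. The clusters containing $i$ form a chain, and so
\begin{equation}\label{parent}
\text{a cluster that contains $i$ and some earlier index also contains $i^*$.}
\end{equation}

\subsection{A consequence of Roth's theorem}
Let $n\ge4$. For a set $S\subset I$ of four elements put
$$e_S=2\sum_{i\in S}\ell_i-\EE_\sigma\sum_{C\in\cP}\Big\lfloor\frac{|C\cap\sigma S|^2}4\Big\rfloor.$$
For $j\le4$ one has $\lfloor j^2/4\rfloor=\binom j2-\binom j3+2\binom j4$. Hence the mean of $e_S$ over all $S$ is
\begin{equation}\label{mean}
e=\frac{8L}n-\frac{12}{n(n-1)}\sum_{C\in\cP}\binom m2\big(1-\psi(m)\big),\qquad \psi(m)=\frac{(m-2)(2n-m-3)}{3(n-2)(n-3)}.
\end{equation}
The function $\psi$ increases strictly on $[2,n/2]$, and $\psi(n/2)=(n-4)/(4n-12)<1/4$.

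\begin{lem}\label{roth}
If $\cN\neq0$, then $e_S\ge-\eps L-O(1)$ for all $S$. Moreover, for every admissible type of $\theta$, the numbers $|\cP|$, $L_a$ and $\Lambda(\theta)$ are $O(\tau(\theta)+1)$.
\end{lem}

\begin{proof}
We use Roth's theorem \cite[Chapter 6]{BG} with the targets $0,1,\infty$ at the archimedean places of $\KK$. It states that for non-zero $P_1,P_2,P_3\in\KK$ with sum zero one has
$$\prod_\sigma\frac{\min_k|\sigma P_k|}{\max_k|\sigma P_k|}\gg H_\KK(P_1:P_2:P_3)^{-2-\eps},$$
where $H_\KK$ is the height relative to $\KK$. We apply this to the point with coordinates $[i,j][k,l]$, $[i,k][l,j]$, $[i,l][j,k]$, where $S=\{i,j,k,l\}$. Let $M_S$ and $m_S$ be the largest and the smallest of their moduli. The height is at most $\prod_\sigma M_{\sigma S}\ll2^{O(L)}$, and so
$$\EE_\sigma\lg(M_{\sigma S}\,m_{\sigma S})\ge-\eps L-O(1).$$
Now divide the three products by $\prod_{i\in S}\|gv_i\|$. A cluster that meets $S$ in $j\ge2$ indices contributes a factor $2^{2-j}$ to each of them. If $j=2$, it contributes a further factor $1/2$ to one of them, and this is the same product for all such clusters. Thus its total contribution to $M_Sm_S$ is $2^{-\lfloor j^2/4\rfloor}$, and the first claim follows.

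For a balanced type, \eqref{mean} now gives $\sum\binom m2\le(\frac89+\eps)(n-1)L+O(1)$. Hence $L$ and $|\cP|$ are $O(\tau(\theta)+1)$, and Lemma \ref{compare} completes the proof.
\end{proof}

For $n=3$ the second assertion is trivial, as there are no clusters.

\subsection{A packing argument}
Single out a factor $K_a$, let $\theta'$ denote the collection of the other components of $\theta$, and put
$$h_a=2L_a-\sum_{C\text{ not pure}}c.$$
The next lemma is also valid when $n\le2$.

\begin{lem}\label{pack}
Fix a type, and fix $g$ and $\theta'$. Let $\cQ\subset\cP$ be a multiset of pure clusters that is stable under conjugation. Then the number of $\theta^{(a)}$ for which $(g,\theta)$ has the given type is
$$\ll2^{|\cQ|}\Big(1+2^{h_a-\sum_{C\in\cQ}|C|}\Big).$$
\end{lem}

\begin{proof}
After one of finitely many rotations, all $z_i=g\theta_i$ are bounded. By the integrality principle, two distinct solutions $z,\tilde z$ satisfy
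\begin{equation}\label{gap}
\prod_{i\in I_a}|z_i-\tilde z_i|\gg2^{-2L_a}.
\end{equation}
Delete the pure clusters outside $\cQ$, and define $s_{ij}$ with respect to the remaining ones. Let $s_i$ be the number of these that contain $i$. Around each solution take the box $|y_i-z_i|\le\eta2^{-s_i}$ $(i\in I_a)$ in $K_a\otimes\RR$. By \eqref{gap} we can choose $\eta\le1$ so that the boxes are disjoint and have volume
$$\gg\min\big(2^{-2L_a},\,2^{-\sum_{i\in I_a}s_i}\big).$$

Order $I$ so that $I_a$ comes last, and put $y_j=z_j$ for $j\notin I_a$. On all boxes we have $y_i\ll1$ and $y_i-y_{i^*}\ll2^{-s_{ii^*}}$ for $i\in I_a$. These inequalities form a triangular system. By \eqref{parent}, they define a region of volume $O(2^{-s})$, where
$$s=\sum_{C\text{ not pure}}c+\sum_{C\in\cQ}(|C|-1)=\sum_{i\in I_a}s_i-|\cQ|.$$
The lemma follows on comparing volumes.
\end{proof}

If $(g,\theta)$ has a given type, then so have all $(ug\gamma^{-1},\gamma\theta)$ with $\gamma\in G(\ZZ)$ and $u$ in a fixed neighbourhood of the identity. The stabilizer of $\theta$ is trivial, and hence
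\begin{equation}\label{average}
\cN\ll\int_{G(\RR)/G(\ZZ)}\#\{\theta:(g,\theta)\text{ has the given type}\}\dd g.
\end{equation}

\begin{lem}\label{fibre}
Fix a type, and suppose that for all $g$ and $\theta'$ there are at most $B$ choices for $\theta^{(a)}$.

{\rm (a)} If $n'\le2$, then $\cN\ll2^{2L'-x'}B$, where $x'$ is the number of clusters with $m'=2$.

{\rm (b)} If $n'\ge3$ and the type is adapted to $a$, then $\cN\ll\cN'B$, where $\cN'$ is the number of classes of $\theta'$ with the restricted type. The latter is balanced.
\end{lem}

\begin{proof}
(a) By \eqref{average} it suffices to show that the mean number of $\theta'$ is $O(2^{2L'-x'})$. This is trivial for $n'=0$, and it is Siegel's mean value theorem for $n'=1$. For $n'=2$ we have $L'\ge x'-O(1)$ by \eqref{tl}. If $\theta'$ belongs to a quadratic field, we apply Lemma \ref{pack} to this field, with all clusters in $\cQ$. Otherwise we apply it to the rational component of larger height, and Siegel's theorem to the other.

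(b) Fix a representative $\theta'$ and an element $g_0$ such that $(g_0,\theta')$ has the restricted type. Suppose that $(g,\theta')$ has it too, and let $u_i$ be unit vectors representing $g_0\theta_i$ for $i\notin I_a$. Then $\|gg_0^{-1}u_i\|\,\|gg_0^{-1}u_j\|\asymp1$ for $i\ne j$. As $n'\ge3$, each factor is $\asymp1$. Two of the $u_i$ are at distance $\asymp1$, so that $gg_0^{-1}$ is bounded. We may therefore replace $g$ by $g_0$.
\end{proof}

\subsection{Rational orbits}

\begin{lem}\label{hecke}
Let $n\ge4$, and let $\tau_0$ be the least value of $\tau(\theta)$ on a $G(\QQ)$-orbit. Then the orbit contains $O(2^{\frac34(\tau-\tau_0)+\eps\tau_0})$ classes with $\tau(\theta)\le\tau$.
\end{lem}

\begin{proof}
Let $F$ be a primitive form at which the minimum is attained. The classes in the orbit are obtained by restricting $F$ to the sublattices of $\ZZ^2$ with cyclic quotient and removing the content. If the index is $q$ and the content is $f$, then $W:=fq^{-n/2}=2^{(\tau_0-\tau(\theta))/2}\le1$. It suffices to prove that $\sum W^{3/2}\ll|D(F)|^\eps$, and this sum is an Euler product.

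Let the roots of $F$ be represented by vectors $w_i\in\overline\QQ{}_p^{\,2}$ of norm $1$. For the lattice $\ZZ_pu+p^k\ZZ_p^2$, with $u$ primitive, Gauss's lemma gives
\begin{equation}\label{W}
W=p^{-kn/2}\prod_i\max\big(p^{-k},|\det(u,w_i)|_p\big)^{-1}\le p^{v/2-k(n/2-1)},
\end{equation}
where $p^v\,\|\,D(F)$. For the inequality, let $w_j$ be a root nearest to $u$ and note that $|\det(u,w_i)|_p\ge|\det(w_j,w_i)|_p$.

Call the lattice special if $k=0$, or if $|\det(u,w_i)|_p<p^{1-k}$ for some $i$. There are at most $n$ special lattices for each $k$. Their contribution to the Euler factor is therefore $1+O(p^{-3/2})$ if $v=0$, and $O(v)$ otherwise. For any other lattice, $W$ is $p^{-n/2}$ times its value at the parent $\ZZ_pu+p^{k-1}\ZZ_p^2$. Each lattice has at most $p+1$ children, and $(p+1)p^{-3n/4}\le3/8$. Hence these lattices multiply the previous contribution by at most $1+O(p^{-2})$.
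\end{proof}

\section{An upper bound in the spikes}

We shall prove the following more precise version of Proposition \ref{spikes}.

\begin{prop}\label{box}
For every admissible type one has $\cN\ll2^{\tau-\delta|\cP|}$.
\end{prop}

The number of patterns of a given size grows polynomially. For given $\cP$ and $L$, Lemma \ref{roth} leaves $O((\log X)^{r-1})$ choices for the $L_a$. Hence Proposition \ref{spikes} follows on summing over balanced types.

We argue by induction on $n$. Thus, until the end of Section \ref{products}, both propositions are assumed for all \'etale algebras of degree between $3$ and $n-1$. Let $f_a$ be the sum of the sizes of the pure clusters.

\begin{lem}\label{peel}
Consider an admissible type, and if $n'\ge3$, suppose that it is adapted to $a$. Then $\cN\ll2^{\tau-\delta|\cP|}(1+2^{f_a-h_a})$.
\end{lem}

\begin{proof}
We use Lemmas \ref{pack} and \ref{fibre} with all pure clusters in $\cQ$, and set aside the factor $1+2^{f_a-h_a}$. If $n'\le2$, the remaining exponent is $2L-\sum(m-1)$. This is at most $\tau-|\cP|/(n-1)$, since $2\le m\le n-2$.

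If $n'\ge3$, then $\cN'\ll2^{\tau'}$ by induction, where
\begin{equation}\label{tauprime}
\tau'=2L'-\sum_{C\in\cP}\frac{m'(m'-1)}{n'-1}.
\end{equation}
The exponent now falls short of $\tau$ by
$$\sum_{C\text{ pure}}(m-1)\Big(1-\frac m{n-1}\Big)+\sum_{C\text{ not pure}}\big(\phi(m,n-m)-\phi(m',n'-m')\big),$$
where $\phi(x,y)=xy/(x+y-1)$. For $x,y\ge1$ this function increases in each variable, and strictly so when the other variable is at least $2$. Thus every term is positive.
\end{proof}

The deep spikes are the subject of the next lemma, whose proof occupies Sections \ref{fields} and \ref{products}.

\begin{lem}\label{deep}
Let $n\ge4$ and $\eta>0$. There is a number $\delta>0$ such that the points with $\tau\le\tau(\theta)<\tau+1$ and $\Lambda(\theta)\ge\eta\tau$ lie in $O(2^{(1-\delta)\tau})$ orbits of $G(\QQ)$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{box}]
Let $\eta_0$ be small, and suppose first that $|\cP|\le\eta_0\tau+O(1)$. This covers $n=3$, and by Lemma \ref{roth} also bounded $\tau$. Choose $a$ with $L_a\ge\tau/(2r)$. If $n'\ge3$, pass to the types adapted to $a$. By Lemma \ref{compare} there are $(2+|\cP|)^{O(1)}$ of these, with patterns of comparable size. In all cases $h_a\ge f_a-O(1)$, and Lemma \ref{peel} gives the claim.

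Otherwise $\Lambda(\theta)\ge\eta\tau$ for some fixed $\eta>0$. As $\Lambda$ is constant on $G(\QQ)$-orbits, Lemmas \ref{deep} and \ref{hecke} give
$$\cN\ll\sum_{0\le\tau_0\le\tau+O(1)}2^{(1-\delta)\tau_0+\frac34(\tau-\tau_0)+\eps\tau}.$$
This saves a power of $2^\tau$, which suffices because $|\cP|\ll\tau$.
\end{proof}

We prepare for the proof of Lemma \ref{deep} with a passage to the limit. Suppose that the lemma is false. Then there are arbitrarily large $\tau$ and sets $\cS$ of points as in the lemma, pairwise inequivalent under $G(\QQ)$, with
$$|\cS|\ge2^{\tau-o(\tau)}.$$
To each point we attach a balanced type, a type adapted to each $a$ with $n'\ge2$, and the integer parts of the $t_{ij}$. All these data are $O(\tau)$, so that we may take them to be constant on $\cS$. Along a subsequence, their quotients by $\tau$ converge.

In the next two sections we use the same letters for these limits, unless an error term is displayed. The multiplicities of clusters are then non-negative real numbers, and a cluster is said to exist if its multiplicity is positive. All relations are homogeneous, so that we may rescale. We have the following rules.
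\begin{itemize}
\item The relations \eqref{tl} hold without error, and $\tau>0$, $t_{ij}\ge0$, $e_S\ge0$.
\item Each of the patterns contains a cluster, by Lemma \ref{compare}.
\item An estimate $|\cS|\ll2^{\beta+\eps\tau}$ gives the inequality $\tau\le\beta$.
\end{itemize}
In particular, Lemma \ref{peel} shows that
\begin{equation}\label{deficient}
h_a<f_a
\end{equation}
whenever that lemma applies. Our task is to reach a contradiction.

\section{Proof of Lemma \ref{deep} for fields}\label{fields}

In this section $E=K$ is a field, and we work with the balanced type.

\subsection{Determinants}
Let $p$ be a large prime. Two points with discriminants prime to $p$ are \emph{congruent} modulo $p$ if their images in $\PP^1(O_K/p)$ lie in the same $G(\FF_p)$-orbit.

Fix a prime of $\KK$ above $p$. The set $\PP^1(O_K/p)$ consists of the $\FF_p$-points of a twist of $(\PP^1)^n$. A subvariety over $\overline\FF_p$ of bounded degree and dimension $y+3$ contains $O(p^{y+3})$ of them, and $G(\FF_p)$ acts freely on those with distinct coordinates. Let $M_{0,n}$ be the variety of $n$ distinct points on $\PP^1$ modulo $G$. We conclude that \emph{points whose reductions lie on a subvariety of $M_{0,n}$ of bounded degree and dimension $y$ fall into $O(p^y)$ congruence classes}. One may always take $y=n-3$.

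Our primes will exceed a fixed power of $2^L$, so that $D(\theta)$ is divisible by only $O(1)$ primes of their size. After discarding a fixed proportion of $\cS$, we may assume that they divide no $D(\theta)$ with $\theta\in\cS$.

Let $u,b\ge1$ and $s=(u+1)(b+1)\le n$. Given two points $\theta,\tilde\theta$ and a set $S$ of $s$ indices, let $D_S$ be the determinant whose row $i\in S$ consists of the monomials of bidegree $(u,b)$ in $(v_i,\tilde v_i)$. Let $\omega(j)$ be the sum of the $j$ smallest among the $s$ numbers $k+l$ with $0\le k\le u$, $0\le l\le b$.

\begin{lem}\label{det}
Suppose that $\theta,\tilde\theta$ have the same type and are congruent modulo each prime factor of the squarefree number $q$. If $D_S\ne0$, then
$$ub\lg q\le\frac{s(u+b)}nL-\EE_\sigma\sum_{C\in\cP}\omega(|C\cap\sigma S|)+O(1).$$
\end{lem}

\begin{proof}
The product $\prod_\sigma D_{\sigma S}^2$ is a non-zero integer. Choose integral coordinates $(\alpha,\beta)$, $(\tilde\alpha,\tilde\beta)$ that generate ideals prime to $q$. For $p\mid q$ we have $(\tilde\alpha,\tilde\beta)\equiv\lambda\gamma(\alpha,\beta)$ with a unit $\lambda\in O_K/p$ and $\gamma\in{\rm GL}_2(\FF_p)$. The $s$ monomials therefore span a subspace of $O_K/p$ of dimension at most $u+b+1=s-ub$. It follows that the product is divisible by $q^{2ub|\cG|}$.

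For an upper bound, choose $g,\tilde g$ that realize the type and make all $z_i=g\theta_i$, $\tilde z_i=\tilde g\tilde\theta_i$ bounded. Since $|D_S|$ is invariant under $g$ and $\tilde g$, we have
$$|D_S|\le|\det(z_i^k\tilde z_i^l)|\prod_{i\in S}\|gv_i\|^u\|\tilde g\tilde v_i\|^b.$$
Viewed as a polynomial, the determinant on the right vanishes to order at least $\omega(j)$ wherever $j$ of the points $(z_i,\tilde z_i)$ coincide. To see this, translate the common point to the origin and expand.

Apply \eqref{parent} within $S$, and take as new variables the first point and the differences $z_i-z_{i^*}$, $\tilde z_i-\tilde z_{i^*}$. The points of $C\cap S$ coincide exactly when the differences attached to all but the first of them vanish. So every monomial has degree at least $\omega(|C\cap S|)$ in these differences. As the differences are $O(2^{-s_{ii^*}})$, the determinant is $O(2^{-\sum_C\omega(|C\cap S|)})$. It remains to multiply over the sets $\sigma S$.
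\end{proof}

We now pass to the limit and normalize so that $L=1$. Let $x_m$ be the total multiplicity of the clusters of size $m$, so that
$$\sum_{2\le m\le n/2}\binom m2x_m=(n-1)\Big(1-\frac\tau2\Big).$$
By \eqref{deficient} we have $\sum mx_m>2$. Let $\mu\ge2$ be the largest integer with $\sum_{m\ge\mu}mx_m\ge2$. In Lemma \ref{pack}, let $\cQ$ consist of all clusters of size exceeding $\mu$ and enough of size $\mu$ to make $\sum_\cQ|C|=2$. Then $\tau\le|\cQ|$ by Lemma \ref{fibre}(a), that is,
\begin{equation}\label{mu}
\sum_{m>\mu}(m-\mu)x_m\le2-\mu\tau.
\end{equation}

\subsection{Case I: $\mu=2$}
Here $\tau\le1$. Take a prime $p\asymp2^{tL}$, where $t$ is slightly smaller than $\tau/(n-3)$. Then $\cS$ contains two distinct congruent points $\theta,\tilde\theta$. We claim that, possibly after exchanging them, one has $D_S\ne0$ for all $S$ in one of the following bidegrees:
\begin{itemize}
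\item[(i)] $(u,b)=(k-1,1)$, where $n/3<k\le n/2$;
\item[(ii)] $(u,b)=(k-1,2)$, where $3\le k\le n/3$.
\end{itemize}

First try (i) with $k=\lfloor n/2\rfloor$. The sets $S$ then have $n$ or $n-1$ elements and are permuted transitively by $\cG$. If one $D_S$ vanishes, then all do, and the monomials are linearly dependent over $\QQ$. This gives $\tilde\theta=R(\theta)$ for some $R\in\QQ(x)$ of degree $d\le n/2-1$. By symmetry we may also assume that $\theta=\tilde R(\tilde\theta)$, where $\tilde R$ has degree $\tilde d\le d$.

The two points are inequivalent, so that $\tilde d\ge2$. The map $\tilde R\circ R$ has $n$ fixed points, whence $2d+2\le n\le d^2+1$, and $d\ge3$. Write $R=P/Q$ in lowest terms. If $\Phi\neq0$ is a complex polynomial of bidegree at most $(d-1,b)$, then $Q^b\Phi(x,R(x))\neq0$, because $x$ has degree $d$ over $\CC(R)$. This polynomial has fewer than $d(b+1)$ roots. Hence no $D_S$ of bidegree $(d-1,b)$ vanishes, and (i) or (ii) holds with $k=d$. This proves the claim.

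For $b\le2$ and $2\le j\le m$ one has
$$\omega(j)\ge\frac{j(j+1)}6\ge\binom j2\frac{m+1}{3(m-1)}.$$
On averaging Lemma \ref{det} over all $S$, we find that
\begin{equation}\label{avdet}
ubt\le\frac sn\big(u+b-(s-1)\chi\big),\qquad \chi=\sum_m\frac{m(m+1)x_m}{6(n-1)}.
\end{equation}
Now $m(m+1)/6=\binom m2-m(m-2)/3$ and $m\le n/2$. By \eqref{mu}, therefore,
$$\chi\ge\frac12+\frac{(1-\tau)(n-3)}{6(n-1)}.$$

In case (ii), \eqref{avdet} gives $t\le0$, which is absurd. In case (i) we have $2k-2(2k-1)\chi\le\tau$. For $n\ge6$ this follows from the last display, since then $k\ge3$ and $5(n-3)\ge3(n-1)$. For $n\le5$ it follows from $k=2$ and $\chi=1-\tau/2$. Thus \eqref{avdet} yields
$$(n-3)t\le\frac{k(n-3)}{n(k-1)}\,\tau.$$
The fraction is smaller than $1$ because $3k>n$. This contradicts the choice of $t$.

\subsection{Case II: $\mu\ge3$}\label{caseII}
We now take $u=b=1$. Then $\omega(j)=\lfloor j^2/4\rfloor$, and $D_S=0$ means that $\theta$ and $\tilde\theta$ have the same cross ratio on $S$.

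Let $\cZ(t)$ be the set of all $S$ with $e_S<t$, and let $f(t)$ be its density among the four-element sets. As $e_S\ge0$, we have $\int_0^\infty(1-f(t))\dd t=e$. We claim that prescribing the cross ratios on $\cZ(t)$ confines a point of $M_{0,n}$, in any characteristic, to a subvariety of dimension at most $y(t)$, where
\begin{equation}\label{dim}
y(t)\le(n-3)(1-f(t)),\quad\text{with strict inequality if $0<f(t)<1$.}
\end{equation}
Indeed, some triple of indices lies in $k\ge(n-3)f(t)$ members of $\cZ(t)$, and its three coordinates determine $k$ others. If $k=n-3$, the dimension is $0$. If $0<k<n-3$, then by transitivity some member of $\cZ(t)$ involves yet another index, and this imposes one more condition.

Fix a small $\eta>0$, and take distinct primes $p_1,p_2,\ldots\asymp2^{\eta L}$. We divide $\cS$ into congruence classes modulo $p_1$, subdivide these modulo $p_2$, and so on. After $j$ steps, Lemma \ref{det} shows that the cross ratios on $\cZ(j\eta)$ are constant on each part. The next step therefore divides each part into $O(p_{j+1}^{y(j\eta)})$ pieces.

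After boundedly many steps, all cross ratios are constant on each part. Points with the same cross ratios differ by a unique M\"obius transformation, which is rational by Galois descent. So each part is then a single point. Letting $\eta\to0$, we obtain
\begin{equation}\label{integral}
\tau\le\int_0^\infty y(t)\dd t\le(n-3)e.
\end{equation}
By \eqref{mean},
\begin{equation}\label{gamma}
(n-3)e=\frac{n-3}n(6\tau-4+12\Psi),\qquad \Psi=\frac1{n-1}\sum_m\binom m2\psi(m)x_m.
\end{equation}
We first insert the trivial bound
\begin{equation}\label{triv}
\Psi\le(1-\tau/2)\,\psi(n/2).
\end{equation}
It gives $(n-3)e\le(\frac92-\frac{12}n)\tau-1$. Together with \eqref{mu} and \eqref{integral}, this shows that
\begin{equation}\label{range}
\tau_1:=\frac{2n}{7n-24}\le\tau\le\frac2\mu,\qquad\text{and hence}\qquad(7-\mu)n\ge24.
\end{equation}

Suppose that $n>2\mu$. The function $\binom m2(\psi(m)-\psi(\mu))/(m-\mu)$ is a positive multiple of $m(m-1)(2n-m-\mu-1)$, and so increases for $m\le n/2$. Hence \eqref{mu} gives
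\begin{equation}\label{better}
\Psi\le\Big(1-\frac\tau2\Big)\psi(\mu)+\frac{(2-\mu\tau)\,n(n-2)}{4(n-1)(n-2\mu)}\big(\psi(n/2)-\psi(\mu)\big).
\end{equation}
The resulting bound for $(n-3)e$ is linear in $\tau$. We show that it is smaller than $\tau$ at both ends of the interval \eqref{range}, in contradiction to \eqref{integral}.

At $\tau=\tau_1$ it suffices that \eqref{better} be strictly stronger than \eqref{triv}. This amounts to
$$(7-\mu)n-24<12(n-2\mu)\frac{(n-1)(n-4)}{n(n-2)}.$$
The left hand side equals $(7-\mu)(n-2\mu)-2(\mu-3)(\mu-4)\le4(n-2\mu)$. The right hand side is at least $6(n-2\mu)$, since $n\ge7$.

At $\tau=2/\mu$ the required inequality reads
$$4(3-\mu)(n-3)+\frac{4(\mu-1)(\mu-2)(2n-\mu-3)}{n-2}-2n<0.$$
By \eqref{range} we have $\mu=3,4,5,6$, with $n\ge7,9,12,24$ respectively. In each case the inequality holds for the least $n$, and its left hand side decreases with $n$.

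\subsection{Two exceptional configurations}
We are left with $n=2\mu\ge6$. Then \eqref{range} forces $\mu\in\{3,4\}$ and $\tau=\tau_1=2/\mu$, and there is equality in \eqref{integral} and \eqref{triv}. By \eqref{dim}, all $e_S$ are therefore equal to $e$, and all clusters have size $\mu$. Explicitly,
$$(n,x_\mu,e)=\Big(6,\frac{10}9,\frac29\Big)\quad\text{or}\quad\Big(8,\frac78,\frac1{10}\Big).$$
We number the indices so that each cluster is $\{1,\dots,\mu\}$ or its complement.

To each perfect matching of $I$ attach the product of the brackets $[i,j]$ over its pairs. The span of these products is stable under permutations of $I$. By Kempe's theorem (see \cite{HMSV}), the non-crossing matchings give a basis. There are $5$ of them for $n=6$, and $14$ for $n=8$.

A matching with $k$ pairs in $\{1,\dots,\mu\}$ also has $k$ pairs in the complement, and its product has modulus at most $2^{(1-kx_\mu+o(1))L}$. For $n=6$, four non-crossing matchings have $k=1$. For $n=8$, nine have $k=1$ and four have $k=2$. In both cases the remaining one has $k=0$.

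Evaluate the basis at $5$, respectively $14$, points of $\cS$ and take the determinant. Its square is an integer. Its modulus is at most $2^{(5/9+o(1))L}$ for $n=6$, and at most $2^{(-7/8+o(1))L}$ for $n=8$. If the points are congruent modulo $p$, then the rows are proportional modulo $p$, and $p^8$ divides the square.

Consider the subdivision in Section \ref{caseII} once $j\eta>5/36$ for $n=6$, and from the outset for $n=8$. The determinant then vanishes on each part, so that the basis elements satisfy a non-trivial linear relation there, with coefficients in $\KK$. Scale it to be integral and non-zero modulo the chosen prime above $p_{j+1}$. It then defines a proper subvariety of $M_{0,n}$ of bounded degree. Thus we may take $y(t)\le n-4$ on a subinterval of $(0,e)$ of positive length, contrary to the equality in \eqref{integral}. This proves Lemma \ref{deep} for fields.

\section{Proof of Lemma \ref{deep} for products of fields}\label{products}

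We now suppose that $r\ge2$.

\subsection{Two inequalities}
Let $T_a$ be the sum of $t_{ij}$ over all pairs $\{i,j\}$ that meet $I_a$.

\begin{lem}\label{remove}
If $n-n_a\ge3$, then $T_a\le n_a\tau/2$.
\end{lem}

\begin{proof}
We use the type adapted to $a$. With $\tau'$ as in \eqref{tauprime}, one has $(n-1)\tau=(n'-1)\tau'+2T_a$. So we must show that $\tau\le\tau'$. If $h_a\le0$, this follows from Lemma \ref{pack} with $\cQ=\emptyset$, Lemma \ref{fibre}(b) and the induction hypothesis.

Suppose that $h_a>0$. By \eqref{deficient} there is a pure cluster, and so $n_a\ge2$. Taking $\cQ$ of small positive size, we obtain
\begin{equation}\label{first}
\tau<\tau'+h_a.
\end{equation}

We require a second bound for the number of $\theta^{(a)}$ when $g$ is given. After a rotation and a translation by $G(\ZZ)$, we may assume that $gz=(z-x)/y$ with $y\ge1/2$. Then $H_g(\infty)=y^{-1/2}$. Let $k\ge0$ be an integer, and consider those $\theta^{(a)}$ with $\max_{i\in I_a}d(g\theta_i,\infty)\asymp2^{-k}$. The point $(\infty,\theta^{(a)})\in\PP^1(\QQ\times K_a)$ has a discriminant $D$ with
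$$|D|^{1/n_a}\ll y^{-1}2^{\beta-2k},\qquad \beta=2L_a-\sum_{C\in\cP}\frac{c(c-1)}{n_a}.$$
By induction, these points lie in $O(|D|^{1/n_a+\eps})$ classes. Each class accounts for $O(2^ky)$ of them, because they differ by substitutions $z\mapsto\pm z+l$ with $l\in\ZZ$. Summing over $k$, we find $O(2^{\beta+\eps\tau})$ choices for $\theta^{(a)}$, and hence
\begin{equation}\label{second}
\tau\le\tau'+\beta.
\end{equation}

Add \eqref{first} and \eqref{second} with the weights $(n'-1)/(n-1)$ and $n_a/(n-1)$. After inserting the definitions of $\tau,\tau',h_a,\beta$, the result is
$$\sum_{C\text{ not pure}}\Big(\frac{n_am'(m'-1)}{n'-1}+c(n'-1-2m')\Big)<0.$$
But the terms with $2m'<n'$ are non-negative. If $2m'=n'$, then $m'\ge2$ and $c\le n_a/2$, so that the term is at least $\frac23n_a-c>0$. This contradiction shows that $h_a\le0$.
\end{proof}

\begin{lem}\label{res}
Let $I=J\cup J'$ be a partition into two $\cG$-stable sets with at least two elements each. Then $\tau\le\sum_{i\in J,\,j\in J'}t_{ij}$.
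\end{lem}

\begin{proof}
The sum is $\lg|R|$, where $R\in\ZZ$ is the resultant of the corresponding two factors of $F_\theta$. It suffices to show that a given $R$ occurs for $O(2^{\eps\tau})$ points of $\cS$.

Write $\theta_i=(\alpha_i:\beta_i)$ over $\KK$. The ideals $(\alpha_i\beta_j-\alpha_j\beta_i)(\alpha_i,\beta_i)^{-1}(\alpha_j,\beta_j)^{-1}$ with $i\in J$, $j\in J'$ are integral, and their product is $(R)$. So there are $O(|R|^\eps)$ possibilities for them. They determine the ideals generated by the cross ratios
$$\frac{[i,j][i',j']}{[i,j'][i',j]}\qquad(i,i'\in J,\ j,j'\in J').$$
All conjugates of these numbers have modulus $2^{O(\tau)}$. By Dirichlet's unit theorem, there are $\tau^{O(1)}$ possibilities for the numbers themselves. Finally, they determine the $G(\QQ)$-orbit: once $\theta_i,\theta_{i'},\theta_{j'}$ are fixed, they give all coordinates in $J'$, and then all those in $J$.
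\end{proof}

\subsection{Case I: $n-n_a\ge3$ for all $a$}
Let $Z$ be the sum of $t_{ij}$ over the pairs that lie in no $I_a$. By \eqref{tij} we have $\sum_aT_a=(n-1)\tau/2+Z$, and so Lemma \ref{remove} gives $Z\le\tau/2$. On the other hand, we may apply Lemma \ref{res} with $J=I_a$ if some $n_a\ge2$, and with any two-element set $J$ otherwise. This gives $Z\ge\tau$, a contradiction.

\subsection{Case II: $n-n_a=2$ for some $a$}
Let $J=I\setminus I_a$, write $t_J$ for the number $t_{ij}$ attached to this pair, and let $Z\ge\tau$ be the sum in Lemma \ref{res}. In the type adapted to $a$ every cluster has $m'\le1$. Hence \eqref{tl} shows that
$$L'=t_J,\qquad h_a=Z-n_at_J.$$

Suppose first that $E$ is not a product of two quadratic fields. Then Lemma \ref{remove} applies to the one or two factors that make up $J$, and gives $Z+t_J\le\tau$. Thus $L'=0$ and $h_a=\tau$. By \eqref{deficient} there is a pure cluster. Lemmas \ref{pack} and \ref{fibre}(a), with $\cQ$ of small positive size, now give the contradiction $\tau<h_a$.

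If $E$ is a product of two quadratic fields, choose $a$ so that $t_J\le t_{I_a}$. As $t_J+t_{I_a}+Z=3\tau/2$, we have $t_J\le\tau/4$ and $h_a>0$. By \eqref{deficient}, the set $I_a$ is a cluster. Any other cluster would have $c=m'=1$ and could be neither nested with nor disjoint from $I_a$, so that there is none. Then $h_a-f_a=2t_{I_a}\ge0$, contrary to \eqref{deficient}.

\subsection{Case III: $E=\QQ\times K$}
Put $N=n-1\ge3$. We move the rational component to $\infty$, write $\theta\in K$ for the other one, and use indices only for the embeddings of $K$. Let $\mathfrak b$ be the denominator ideal of $\theta$, and write its norm as $2^{Nz}$. Then
$$\EE_\sigma\lg|\theta_{\sigma i}-\theta_{\sigma j}|=t_{ij}-2z.$$
Let $t$ be the mean and $t_0$ the minimum of these $t_{ij}$. From \eqref{tij}, and from Lemma \ref{remove} for the rational factor, we obtain
\begin{equation}\label{zt}
\tau=(N-1)t+2z,\qquad 2z\le t.
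\end{equation}
The quotients $(\theta_i-\theta_j)/(\theta_i-\theta_k)$ are cross ratios. Hence the numbers $\beta_{ij}=\lg|\theta_i-\theta_j|$ are $O(\tau)$ and may be included among our data, and their limits are not all equal.

There are $O(2^{Nz})$ choices for $\mathfrak b$, and we fix one. The corresponding points of $\cS$ have distinct images in $K/\QQ$. Let $V$ be their span, of dimension $d$. The images belong to the lattice in $V$ induced by $\mathfrak b^{-1}$, and to the convex body $|y_i-y_j|\ll2^{\beta_{ij}}$. As they span $V$, their number is at most a constant times the volume of this body in $V\otimes\RR$, divided by the covolume of the lattice.

Let $\mathcal F$ be a graph with $d$ edges $ij$ and $v$ vertices such that the forms $y_i-y_j$ are independent on $V$. The last quotient is then $O(|\xi|^{-1}\prod_{\mathcal F}2^{\beta_{ij}})$, where $\xi$ is the determinant of these forms on a basis of the lattice. The same holds for all conjugates of $\mathcal F$. By multilinearity, the denominator of $\xi$ divides a product of $v$ conjugates of $\mathfrak b$. On taking the geometric mean over $\cG$, we conclude that for some $V$ and all such $\mathcal F$ one has
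\begin{equation}\label{forest}
\tau\le Nz+vz+\sum_{ij\in\mathcal F}(t_{ij}-2z).
\end{equation}
Note that every spanning tree contains a suitable $\mathcal F$.

If $d=N-1$, then every spanning tree is suitable and has $|\xi|\gg2^{-Nz}$. The $\beta_{ij}$ are not all equal, so that some tree has $\sum\beta_{ij}$ below the average $(N-1)(t-2z)$. This gives $\tau<2Nz+(N-1)(t-2z)=\tau$.

If $d<N-1$ and $t_0=t$, we choose $\mathcal F$ inside a star. Then $v=d+1$, and \eqref{forest} gives $\tau\le(N+1)z+d(t-z)<\tau$.

Finally, suppose that $t_0<t$. For $x\ge t_0$, the components of the graph with edges $\{ij:t_{ij}\le x\}$ are permuted transitively by $\cG$, and have a common size $b\ge2$. The proportion $\pi(x)$ of pairs with $t_{ij}>x$ is at least $(N-b)/(N-1)$. So the number of components exceeds $1$ by at most $(N-1)\pi(x)/2$. The integral of this excess over $x\ge0$ is the least weight $w$ of a spanning tree with respect to the $t_{ij}$. Hence
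$$w\le(N-1)t_0+\tfrac12(N-1)(t-t_0).$$
We choose $\mathcal F$ inside a tree of weight $w$. By \eqref{forest},
$$\tau\le Nz+w-(N-1-d)t_0-\max(0,2d-N)z.$$
As a function of the real variable $d\le N-1$, the right hand side is largest at $N-1$ or at $N/2$. Its value at $N-1$ is $w+2z<\tau$. Its value at $N/2$ is less than $Nz+Nt/2$, and this is at most $\tau$ by \eqref{zt}.

We have reached a contradiction in all cases. This proves Lemma \ref{deep}, and completes the induction for Propositions \ref{box} and \ref{spikes}.

\section{The asymptotic formulae}

\subsection{Lattice points}
For $\theta\in E$, let $\den(\theta)$ be the norm of the denominator ideal. This is the modulus of the leading coefficient of $F_\theta$. With $Y=X^{1/(2n-2)}$, the condition $|D(\theta)|\le X$ thus reads
$$\den(\theta)\Delta(\theta)\le Y.$$
We give $\PP^1(E\otimes\QQ_p)$ the probability measure proportional to $\prod_{\mathfrak p\mid p}\max(1,|\theta|_{\mathfrak p})^{-2}\dd\theta$. It is invariant under $G(\ZZ_p)$.

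\begin{lem}\label{count}
Let $\cR\subset E\otimes\RR$ be bounded and semi-algebraic, and let $f$ be positive and continuous on its closure. As $U\to\infty$, uniformly in $y\ge1$, the number of $\theta\in E\cap y\cR$ with $\den(\theta)f(\theta/y)\le U$ is
$$\Big(\int_\cR f^{-2}\dd z+o(1)\Big)\frac{\prod_a\kappa_{K_a}}{2\,(r-1)!}\,y^nU^2(\log U)^{r-1}.$$
For bounded $U$ it is $O(y^n)$. These points equidistribute in any finite product of the spaces $\PP^1(E\otimes\QQ_p)$. Here $E$ may have any degree.
\end{lem}

\begin{proof}
By approximation we may take $f=1$ and suppose that $\cR$ is a product of boxes. First let $E=K$. After scaling to covolume $1$, the fractional ideals of $K$ lie in a compact set of lattices. For an integral ideal $\mathfrak c$, the number of points of $\mathfrak c^{-1}$ in $y\cR$ is therefore
$$|d_K|^{-1/2}\,{\rm vol}(\cR)\,y^n{\rm N}\mathfrak c+O\big((y^n{\rm N}\mathfrak c)^{1-1/n}\big).$$
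M\"obius inversion and summation over the denominator ideal give the formula.

Restricting $\theta$ to a $\mathfrak p$-adic ball on which $\max(1,|\theta|_{\mathfrak p})$ is constant fixes the $\mathfrak p$-part of the denominator, and replaces the lattices by cosets of ideals. The Euler factor $1+{\rm N}\mathfrak p^{-1}$ of $\zeta_K(s-1)/\zeta_K(s)$ at $s=2$ is then replaced by the integral of $\max(1,|\theta|_{\mathfrak p})^{-2}$ over the ball. This proves the equidistribution. The case of general $r$ follows by partial summation, since $\den(\theta)=\prod_a\den(\theta^{(a)})$.
\end{proof}

\subsection{Proof of Theorem \ref{forms}}\label{mainterm}
Let $G(\RR)$ act on the upper half plane $\mathbb H$, elements of negative determinant being composed with complex conjugation. There is a continuous, semi-algebraic, equivariant map $\xi:\Omega\to\mathbb H$. If $E$ has a complex place, take whichever of the two corresponding coordinates lies in $\mathbb H$. Otherwise take the centre of the ideal triangle $z_1z_2z_3$.

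We write $\xi=x+{\rm i}y$, and represent each class by a point with $0\le x\le1/2$ and $|\xi|\ge1$. Let $\Omega_R\subset\Omega$ be defined by $\Lambda\le R$. The proofs of Lemmas \ref{exist} and \ref{compare} show that $\Omega_R$ is compact modulo $G(\RR)$. Hence $\xi$ is proper on $\Omega_R$, and $\nu_R=\nu(G(\ZZ)\backslash\Omega_R)$ is finite. Put
$$M=\frac{\prod_a\kappa_{K_a}}{2\,(r-1)!}\,Y^2(\log Y)^{r-1}.$$
We fix $R$ and a large power $y_0$ of $2$, and divide the classes in $\Omega_R$ into three groups.

\smallskip
(1) \emph{The classes with $y\le y_0$.} These lie in a compact semi-algebraic subset of $\Omega$. Cut it into finitely many pieces, and move each by an element of $G(\ZZ)$ into a bounded part of $E\otimes\RR$. By Lemma \ref{count}, the number of these classes is asymptotic to $M$ times the measure of this subset. The latter tends to $\nu_R$ as $y_0\to\infty$.

\smallskip
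(2) \emph{The classes with $y>y_0$ and all $\theta_i\neq\infty$.} Let $gz=(z-x)/y$. Then $(g,\theta)$ has a type without clusters, with constants depending on $R$. Moreover, $H_g(\theta^{(a)})\ge y^{n_a/2}\ge1$ for all $a$. By Lemma \ref{pack}, applied to each field separately, there are $O_R(2^{2L})$ points of such a type for each $g$. In \eqref{average} we need only integrate over a set of measure $O(1/y_0)$. The number of these classes is therefore $O_R(M/y_0)$.

\smallskip
(3) \emph{The classes with $y>y_0$ and $\theta^{(a)}=\infty$, where $K_a=\QQ$.} Write $E=K_a\times E'$, and let $u$ be the coordinate belonging to $K_a$. The image of $\nu|_{\Omega_R}$ under $(\xi,u)$ is an invariant measure on $\mathbb H\times\PP^1(\RR)$. The fundamental domain has area $\pi/6$ and the Poisson kernel has mass $\pi$, so that this measure is
$$\frac{\nu_R}{\zeta(2)}\cdot\frac{\dd x\dd y}{y^2}\cdot\frac{y\dd u}{|u-\xi|^2}.$$
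On $E'\otimes\RR$ define $\Delta'$ like $\Delta$, with the same exponent $1/(n-1)$ but omitting the factors that involve $u$. Restricting to the fibre $u=\infty$, we see that $\xi$ sends $\Delta'^{-2}\dd z$, on the set $\Lambda\le R$, to $\kappa_\QQ\nu_R\dd x\dd y/y$. The set $\cR\subset E'\otimes\RR$ defined by $\Lambda\le R$, $0\le x<1$ and $1<y\le2$ is bounded, and has measure $\kappa_\QQ\nu_R\log2$.

Each class in the present group with $2^j<y\le2^{j+1}$ has exactly $2^{j+1}$ representatives in $2^j\cR$. Since $\Delta'$ is homogeneous of degree $(n-2)/2$, we may apply Lemma \ref{count} to $E'$ with $U_j=2^{-j(n-2)/2}Y$. For large $U_j$, the number of these classes is
$$(1+o(1))\,\frac{\nu_R\log2}{4\,(r-2)!}\,Y^2(\log U_j)^{r-2}\prod_b\kappa_{K_b}.$$
The remaining $j$ contribute $O_R(Y^2)$. The sum over $j$ is thus asymptotic to $\nu_RM/(n-2)$.

\smallskip
We add the three contributions and let $y_0\to\infty$. This shows that the number of classes in $\Omega_R$ with $|D(\theta)|\le X$ is asymptotic to
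$$\Big(1+\frac\varrho{n-2}\Big)\nu_RM.$$
By Proposition \ref{spikes}, the numbers $\nu_R$ are bounded, and there are $O(2^{-\delta R}M)$ other classes. Theorem \ref{forms} follows on letting $R\to\infty$. \qed

\medskip

The same proof gives two refinements. First, the classes in a closed, $G(\RR)$-invariant, semi-algebraic null subset of $\Omega$ contribute $o(M)$. Second, we may insert finitely many $G(\ZZ_p)$-invariant weights $w_p:\PP^1(E\otimes\QQ_p)\to[0,1]$ that are locally constant where $D\neq0$. This multiplies $\Theta_E$ by the product of their means. In (3), note that by invariance the mean is unchanged when $\theta^{(a)}$ is fixed at $\infty$.

\subsection{A sieve estimate}
The next lemma is a version of Ekedahl's sieve \cite{Ek}.

\begin{lem}\label{sieve}
Let $n\ge6$. Among the classes ordered by $|D(\theta)|$, consider those for which $F_\theta$ has a root of multiplicity at least three modulo some prime $p>P$. Their upper density tends to $0$ as $P\to\infty$.
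\end{lem}

\begin{proof}
By Section \ref{mainterm}, it suffices to consider the points counted in Lemma \ref{count}, for $E$ or $E'$, with $X^\eta\le U\le X$ and $y\le X$. Here $\eta$ is small and fixed. We discard the proportion $O(\eta)$ of points for which some component has $\den(\theta^{(b)})\le U^\eta$. We also discard the proportion $O(1/P)$ for which $p^2\mid\den(\theta)$ for some $p>P$.

For large $P$, a triple root is then finite. This means that
$$\theta_i\equiv\theta_j\equiv\theta_k\pmod{\mathfrak P},$$
where $\mathfrak P$ is a prime of $\KK$ above $p$ at which these three numbers are integral.

Fix $i,j,k$ and the denominator ideal $\mathfrak b$. In terms of reduced bases for the components of $\mathfrak b^{-1}$, the coordinates $\mathbf u$ of $\theta$ lie in a box with all sides at least $B=X^{\eta^2/n}$. Its volume is of the order of the contribution of $\mathfrak b^{-1}$ in Lemma \ref{count}. The differences $\theta_i-\theta_j$ and $\theta_i-\theta_k$ are linear forms in $\mathbf u$ with coefficients of height $X^{O(1)}$. They are independent modulo $\mathfrak P$, since $p$ is unramified. The primes $P<p\le B$ therefore affect a proportion $O(\sum_{p>P}p^{-2})$ of the box.

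For $p>B$, choose a variable $u_1$ that occurs in the first form. Its coefficient vanishes modulo $O_\eta(1)$ of the primes $\mathfrak P$, and each of these affects a proportion $O(1/B)$. For the other primes, elimination of $u_1$ gives a non-zero linear form in the remaining variables whose value is divisible by $\mathfrak P$. This value is zero for a proportion $O(1/B)$ of the box. When it is not zero, it leaves $O_\eta(1)$ choices for $\mathfrak P$, and each of them fixes $u_1$ modulo $p$. So the primes $p>B$ affect a proportion $O_\eta(1/B)$ in total.
\end{proof}

\subsection{Proof of Theorem \ref{curves}}
Now $n\ge6$ is even. A \emph{marked} curve is a hyperelliptic curve together with an isomorphism of its Weierstrass algebra with $E$. Each curve gives $|{\rm Aut}\,E|$ non-isomorphic marked curves, unless a M\"obius transformation permutes the $\theta_i$ non-trivially. This condition defines a closed, invariant, semi-algebraic null set in $\Omega$, and will thus be negligible in the sum below.

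Two forms define isomorphic curves if and only if they differ by a substitution in ${\rm GL}_2(\QQ)$ and a square factor. Given a marked curve, each homothety class of lattices in $\QQ^2$ therefore yields one equation
$$y^2=\pm dF_\theta(x,z)$$
with squarefree $d\ge1$, up to ${\rm GL}_2(\ZZ)$. Different lattices give different classes of $\theta$. The power of $p$ in the discriminant $d^{2n-2}D(\theta)$ depends only on the completion of the lattice at $p$.

Put $w_p(\theta,d)=1/k$ if the standard lattice is one of exactly $k$ homothety classes of $\ZZ_p$-lattices that minimize this power, and $w_p(\theta,d)=0$ if it does not minimize it. The number of marked curves of discriminant at most $X$ is then
$$2\sum_{d\text{ squarefree}}\ \sum_{|D(\theta)|\le X/d^{2n-2}}\ \prod_pw_p(\theta,d),$$
where $\theta$ runs over classes.

By \eqref{W}, only lattices of index bounded in terms of the power of $p$ in $D(\theta)$ need be compared. Hence $w_p(\cdot,d)$ is a $G(\ZZ_p)$-invariant function on $\PP^1(E\otimes\QQ_p)$ that is locally constant where $D\neq0$. Let $\overline w_p(d)$ be its mean.

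If $p\nmid d$ and $F_\theta$ has no triple root modulo $p$, then the formula in \eqref{W} gives $W\le p^{-k(n/2-2)}<1$ for $k\ge1$, and so $w_p(\theta,d)=1$. In particular, $\overline w_p(d)=1+O(p^{-2})$ for $p\nmid d$. Also $\overline w_p(1)>0$, because $w_p(\theta,1)>0$ when the valuation of $D(\theta)$ is minimal on the $G(\QQ_p)$-orbit of $\theta$.

By Proposition \ref{spikes}, the terms with $d>d_0$ contribute $O(M/d_0)$. For each $d\le d_0$, Lemma \ref{sieve} allows us to truncate the product over $p$, and the weighted version of Theorem \ref{forms} applies. This proves Theorem \ref{curves}, with
\begin{equation}\label{const}
c=\frac{2\,\Theta_E}{|{\rm Aut}\,E|}\sum_{d\text{ squarefree}}\frac1{d^2}\prod_p\overline w_p(d)>0.
\end{equation}

\begin{thebibliography}{99}

\bibitem{BEG} A. B\'erczes, J.-H. Evertse, K. Gy\H ory, \emph{On the number of equivalence classes of binary forms of given degree and given discriminant}, Acta Arith. \textbf{113} (2004), 363--399.

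\bibitem{Bh} M. Bhargava, \emph{The density of discriminants of quartic rings and fields}, Ann. of Math. \textbf{162} (2005), 1031--1063.

\bibitem{BY} M. Bhargava, A. Yang, \emph{On the number of integral binary $n$-ic forms having bounded Julia invariant}, arXiv:1312.7339.

\bibitem{BM} B. J. Birch, J. R. Merriman, \emph{Finiteness theorems for binary forms with given discriminant}, Proc. London Math. Soc. (3) \textbf{24} (1972), 385--394.

\bibitem{BBS} V. Blomer, J. Br\"udern, P. Salberger, \emph{The Manin--Peyre formula for a certain biprojective threefold}, Math. Ann. \textbf{370} (2018), 491--553.

\bibitem{BG} E. Bombieri, W. Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem{CK} S. Chan, P. Koymans, \emph{Counting elliptic curves by discriminant}, arXiv:2611.31390.

\bibitem{DW} B. Datskovsky, D. J. Wright, \emph{The adelic zeta function associated to the space of binary cubic forms. II}, J. reine angew. Math. \textbf{367} (1986), 27--75.

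\bibitem{Ek} T. Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. \textbf{40} (1991), 53--59.

\bibitem{Ev} J.-H. Evertse, \emph{Estimates for reduced binary forms}, J. reine angew. Math. \textbf{434} (1993), 159--190.

\bibitem{EG} J.-H. Evertse, K. Gy\H ory, \emph{Effective finiteness results for binary forms with given discriminant}, Compositio Math. \textbf{79} (1991), 169--204.

\bibitem{HB} D. R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. \textbf{155} (2002), 553--595.

\bibitem{HMSV} B. Howard, J. Millson, A. Snowden, R. Vakil, \emph{The equations for the moduli space of $n$ points on the line}, Duke Math. J. \textbf{146} (2009), 175--226.

\bibitem{Sa} P. Salberger, \emph{Counting rational points on projective varieties}, Proc. London Math. Soc. (3) \textbf{126} (2023), 1092--1133.

\bibitem{Th} J. L. Thunder, \emph{Decomposable form inequalities}, Ann. of Math. \textbf{153} (2001), 767--804.

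\end{thebibliography}

\end{document}
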